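\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\JJ{\mathbb J}
\newcommand\cP{\mathcal P}
\newcommand\cK{\mathcal K}
\newcommand\fv{\mathfrak v}
\newcommand\fz{\mathfrak z}
\newcommand\one{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Optimal restriction theorems]{Optimal Restriction Theorems for Two-Step Groups and for Groups of $H$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mixed norm restriction theorem for every sublaplacian on every two-step stratified group. Its exponents are exactly those which are valid on all M\'etivier groups. For each $d\ge2$ we also find all the exponents which are valid on every group of $H$-type with $d$-dimensional centre. They form a larger set than in the theorem of Casarino and Ciatti.
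\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the range of exponents for which the spectral resolution of a sublaplacian satisfies restriction estimates. By a \emph{two-step group} we mean a connected, simply connected Lie group $G$ with Lie algebra $\fv\oplus\fz$, where $\fz=[\fv,\fv]\ne0$ is central, together with an arbitrary inner product on $\fv$. An orthonormal basis $\{V_j\}$ of $\fv$ defines the left invariant sublaplacian $L=-\sum V_j^2$. We identify $\fz$ with $\RR^d$ and define skew-symmetric maps $J_\lambda$ of $\fv$ by
\[
\langle J_\lambda V,W\rangle=\lambda\cdot[V,W],\qquad \lambda\in\RR^d .
\]
Then $G$ is a \emph{M\'etivier group} \cite{Me} if $J_\lambda$ is invertible for all $\lambda\neq0$, and it is of \emph{$H$-type} \cite{K} if $J_\lambda^2=-|\lambda|^2I$. Following Strichartz \cite{Str}, we consider the operators $\cP_\mu$ for which $F(L)=\int_0^\infty F(\mu)\cP_\mu\,d\mu$.

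For the Laplacian on $\RR^d$ the corresponding operator is, up to a dilation and a constant, the convolution with $\widehat\sigma$, where $\sigma$ is the surface measure on the unit sphere $S$. By the Stein--Tomas theorem it maps $L^r$ to $L^{r'}$ if $1\le r\le p_*(d)=2\frac{d+1}{d+3}$. More generally, for $d\ge2$ it maps $L^r$ to $L^s$ if and only if
\begin{equation}\label{adm}
\max\Big\{\frac1{r'},\frac1s\Big\}<\frac{d-1}{2d},\qquad \frac1r-\frac1s\ge\frac2{d+1};
\end{equation}
see \cite{Bo,Gu}. We call such pairs $(r,s)$ \emph{admissible}.

On $G$ we use the mixed norms
\[
\|f\|_{p,r}=\Big(\int_{\fv}\Big(\int_{\fz}|f(V,Z)|^r\,dZ\Big)^{p/r}dV\Big)^{1/p}.
\]
All Lebesgue exponents lie in $[1,\infty]$, and we always write
\[
\alpha=\frac1p-\frac1q,\qquad \beta=\frac1r-\frac1s .
\]
The problem is to decide when
\begin{equation}\label{R}
\|\cP_\mu f\|_{q,s}\le C\mu^{\frac{\dim\fv}2\alpha+d\beta-1}\|f\|_{p,r}
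\end{equation}
holds for all Schwartz functions $f$ and all $\mu>0$. The constant may depend on $G$ and on the exponents.

M\"uller \cite{Mu} proved \eqref{R} on the standard Heisenberg group for $r=1$, $s=\infty$, $p<2$ and $q=p'$. Liu and Wang \cite{LW} proved it on groups of $H$-type for $p=r\le p_*(d)$ and $q=s=r'$; see also \cite{LS}. Using the bounds of Koch and Ricci \cite{KR} for the twisted Laplacian, Casarino and Ciatti \cite{CC1} obtained a result which contains both.

\begin{theorem}[Casarino and Ciatti]\label{CC}
On a group of $H$-type, \eqref{R} holds if $r\le p_*(d)$, $s=r'$, $p\le2\le q$ and $(d,p,q)\ne(1,2,2)$.
\end{theorem}

In \cite{CC1} this is stated for all M\'etivier groups. The proof, however, normalizes $J_\lambda$ by a change of variables which need not be orthogonal, and it is known not to apply in that generality; see \cite[\S1.1]{N}. Beyond groups of $H$-type there are results for special groups, such as products of Heisenberg groups \cite{Th1} and the free group on three generators \cite{CC2}. On arbitrary two-step groups Niedorf \cite{N} has proved restriction type estimates for $F(L)$, but they involve a norm of $F$ stronger than the $L^2$ norm and do not bound $\cP_\mu$.

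We improve Theorem \ref{CC} in two directions. First, we remove every hypothesis on the group, and find the largest range in which this can be done.

\begin{theorem}\label{A}
\textup{(a)} On every two-step group, \eqref{R} holds if
\begin{equation}\label{univ}
r=1,\quad s=\infty,\qquad p\le\frac43,\quad q\ge4,\quad \frac1p-\frac1q\ge\frac23 .
\end{equation}

\textup{(b)} If \eqref{univ} is not satisfied, then \eqref{R} fails on some M\'etivier group. This group can be chosen with $d=1$, and if $(r,s)\ne(1,\infty)$ it can be chosen with any prescribed $d$.
\end{theorem}

Thus M\"uller's inequality holds on all two-step groups exactly when $p\le 6/5$. Moreover, for each $d$ the statement of Theorem \ref{CC} is false on some M\'etivier groups.

Secondly, we find the whole range on groups of $H$-type. It contains a condition linking the central exponents to $p$ and $q$. Set
\begin{equation}\label{delta}
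\delta=\max\Big\{\frac12-\frac1p,\ \ \frac1q-\frac12,\ \ \frac{d+1}{d-1}\max\Big\{\frac1{r'},\frac1s\Big\}-\frac12-\alpha\Big\}.
\end{equation}

\begin{theorem}\label{B}
Let $d\ge2$. Then \eqref{R} holds on every group of $H$-type with centre of dimension $d$ if and only if $(r,s)$ is admissible, $p\le2\le q$, and
\begin{equation}\label{link}
\max\Big\{\frac1{r'},\frac1s\Big\}\le\frac{d-1}{d+1}\Big(\frac12+\frac1p-\frac1q\Big).
\end{equation}
More precisely, let $G$ be such a group, with $\dim\fv=2n$.

\textup{(a)} If $(r,s)$ is admissible, $p\le q$ and $\delta\le\frac1{6n}$, then \eqref{R} holds on $G$.

\textup{(b)} If \eqref{R} holds on $G$, then $(r,s)$ is admissible, $p\le q$ and $\delta\le\frac{2d}n$.
\end{theorem}

The first assertion follows from (a) and (b), since for each $d$ there are groups of $H$-type with $n$ arbitrarily large \cite{K}. Notice that on each group (a) allows some exponents $p>2$ and some $q<2$. For admissible $(r,s)$, condition \eqref{link} is automatic if $\alpha\ge\frac1{2d}$. This gives the following.

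\begin{corollary}
Let $G$ be of $H$-type with $d\ge2$. If $p\le2\le q$ and $\frac1p-\frac1q\ge\frac1{2d}$, then \eqref{R} holds on $G$ if and only if $(r,s)$ is admissible. In particular, $\cP_\mu$ maps $L^r(G)$ to $L^s(G)$ if and only if \eqref{adm} holds.
\end{corollary}

Both theorems are optimal for a class of groups, and we do not determine the exact range on each individual group. In particular, the region $\frac1{6n}<\delta\le\frac{2d}n$ is left open. We also do not know whether the conditions on $p,q$ in \eqref{univ} can be relaxed when $d\ge2$ is fixed.

Let us describe the proofs. For Theorem \ref{A}(a) we split the twisted Laplacian into two-dimensional ones, to which the bounds of Jeong, Lee and Ryu \cite{JLR} apply. The kernel of $J_\lambda$ is handled by an argument of the kind used by Kenig and Ruiz \cite{KeR} for the Schr\"odinger maximal function. For Theorem \ref{B}(a) we insert Stein's analytic family in the central variables. Condition \eqref{link} arises because a twisted convolution contains a discrete Fourier transform of very high order, which here acts on functions with values in $L^r(\fz)$. This is in the spirit of Kwapie\'n's theorem \cite{Kw} that Plancherel's inequality characterizes Hilbert spaces.

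Section 2 contains the formula for $\cP_\mu$. The estimates are proved in Sections 3 and 4, and the necessary conditions in Sections 5 and 6.

\section{Spectral resolution of the sublaplacian on two-step groups}

In exponential coordinates the convolution on $G$ is
\[
f*K(V,Z)=\iint f(W,Z')\,K\big(V-W,Z-Z'-\tfrac12[W,V]\big)\,dW\,dZ' .
\]
Suppose that $p\le q$ and that the Euclidean convolution with $K(V,\cdot)$ has norm at most $\kappa(V)$ from $L^r(\RR^d)$ to $L^s(\RR^d)$. The inequalities of Minkowski and Young then give
\begin{equation}\label{young}
\|f*K\|_{q,s}\le\|\kappa\|_{1/(1-\alpha)}\|f\|_{p,r}.
\end{equation}
We set $f^\lambda(V)=\int f(V,Z)e^{-i\lambda\cdot Z}dZ$. Then $(f*K)^\lambda=f^\lambda\times_\lambda K^\lambda$, where
\[
g\times_\lambda h(V)=\int_{\fv} g(W)h(V-W)e^{-\frac i2\langle J_\lambda W,V\rangle}dW .
\]

We recall some facts from \cite{Th2}. For $k\in\NN=\{0,1,\dots\}$, the Laguerre functions $\varphi^{(n)}_k(V)=L_k^{n-1}(|V|^2/2)e^{-|V|^2/4}$ on $\RR^{2n}$ satisfy
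\[
|\varphi_k^{(n)}|\le\varphi_k^{(n)}(0)=\binom{k+n-1}k=(2\pi)^{-n}\|\varphi_k^{(n)}\|_2^2
\]
and
\begin{equation}\label{gen}
\sum_{k=0}^\infty w^k\varphi_k^{(n)}(V)=(1-w)^{-n}\exp\Big(-\frac{1+w}{1-w}\,\frac{|V|^2}4\Big),\qquad |w|<1 .
\end{equation}
Let $\JJ$ be the rotation of $\RR^2$ through $\pi/2$, and let $b>0$. The twisted Laplacian on $\RR^2$ associated with $b\JJ$ has eigenvalues $(2k+1)b$. Its spectral projections $\Lambda_k^b$ have kernels
\begin{equation}\label{Lam}
\Lambda^b_k(y,x)=\frac b{2\pi}\,\varphi_k^{(1)}\big(\sqrt b\,(y-x)\big)\,e^{-\frac i2b\langle\JJ x,y\rangle}.
\end{equation}

Let $2n$ be the maximal rank of $J_\lambda$, and write $\dim\fv=2n+m$. On a M\'etivier group $m=0$. For almost every $\omega\in S$ there are \emph{orthonormal} coordinates $V=(y,x)\in(\RR^2)^n\times\RR^m$, measurable in $\omega$, in which
\[
J_\omega=b_1(\omega)\JJ\oplus\dots\oplus b_n(\omega)\JJ\oplus0,\qquad b_j(\omega)>0 .
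\]
The order of the $b_j$ is immaterial. When $d=1$, $\sigma$ is the counting measure on $S=\{\pm1\}$. For $k\in\NN^n$ and $\rho>0$ put
\[
E_k(\omega)=\sum_{j=1}^n(2k_j+1)b_j(\omega),\qquad
\Pi_k^{\rho\omega}=\Lambda_{k_1}^{\rho b_1(\omega)}\otimes\dots\otimes\Lambda_{k_n}^{\rho b_n(\omega)} .
\]

\begin{lemma}\label{series}
If $a,\gamma>0$, then, uniformly in $\omega$,
\[
\sum_{k\in\NN^n}E_k(\omega)^{-\gamma-na}\prod_{j=1}^n b_j(\omega)^a(2k_j+1)^{a-1}\le C .
\]
\end{lemma}

\begin{proof}
For all $b,R>0$ we have $\sum_{(2l+1)b\le R}b^a(2l+1)^{a-1}\le C_aR^a$. Hence the terms with $R/2<E_k\le R$ contribute $O(R^{-\gamma})$. Since $[\fv,\fv]=\fz$, we have $E_k(\omega)\ge\|J_\omega\|\ge c>0$, and we may sum over dyadic $R\ge c$.
\end{proof}

Let $f^{\lambda,\xi}(y)$ be the Fourier transform of $f^\lambda(y,x)$ in $x$. The map $f\mapsto f^{\rho\omega,\xi}$ turns $L$ into $\sum_k(\rho E_k(\omega)+|\xi|^2)\Pi_k^{\rho\omega}$, compatibly with the functional calculus; see \cite[Section 3]{N}. Therefore, for bounded $F$, $\langle F(L)f,g\rangle$ equals
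\[
\frac1{(2\pi)^{d+m}}\int_S\sum_k\int_{\RR^m}\int_0^\infty F\big(\rho E_k(\omega)+|\xi|^2\big)\langle\Pi_k^{\rho\omega}f^{\rho\omega,\xi},g^{\rho\omega,\xi}\rangle\,\rho^{d-1}d\rho\,d\xi\,d\sigma(\omega).
\]
The substitution $\mu=\rho E_k+|\xi|^2$ transforms this into $\int_0^\infty F(\mu)\langle\cP_\mu f,g\rangle\, d\mu$, where
\begin{equation}\label{P}
\langle\cP_\mu f,g\rangle=\frac1{(2\pi)^{d+m}}\int_S\sum_k\int_{|\xi|^2<\mu}\frac{(\mu-|\xi|^2)^{d-1}}{E_k(\omega)^{d}}\,\langle\Pi_k^{\lambda}f^{\lambda,\xi},g^{\lambda,\xi}\rangle\,d\xi\,d\sigma(\omega)
\end{equation}
and $\lambda=(\mu-|\xi|^2)\omega/E_k(\omega)$. If $m=0$, the variable $\xi$ is absent.

In \eqref{P} the kernel of $\Pi_k^\lambda$ is bounded by $\mu^nE_k^{-n}\prod b_j$. By Lemma \ref{series} with $a=1$ and $\gamma=d$, it follows that $\cP_\mu f=f*K_\mu$, where $K_\mu$ is bounded and continuous, and
\[
K_\mu(V,Z)=\mu^{\frac{\dim\fv}2+d-1}K_1(\sqrt\mu\,V,\mu Z).
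\]
In particular $\langle\cP_\mu f,g\rangle$ is continuous in $\mu$, and this determines $\cP_\mu$ for every $\mu$. By scaling and duality, \eqref{R} is equivalent to
\begin{equation}\label{R1}
|\langle\cP_1f,g\rangle|\le C\|f\|_{p,r}\|g\|_{q',s'} .
\end{equation}
Since $K_1$ is bounded, \eqref{R1} extends by truncation and mollification from Schwartz functions to all $f,g\in L^1(G)$.

\begin{lemma}\label{basic}
Suppose that \eqref{R} holds for $(p,q,r,s)$. Then:

\textup{(i)} it holds for $(q',p',s',r')$;

\textup{(ii)} it remains true if $p$ and $r$ are decreased and $q$ and $s$ are increased;

\textup{(iii)} $p\le q$;

\textup{(iv)} the convolution with $K_1(0,\cdot)$ is bounded from $L^r(\RR^d)$ to $L^s(\RR^d)$.
\end{lemma}

\begin{proof}
Part (i) holds because $\cP_1$ is symmetric. For (ii), write $\cP_1=e^2e^{-L}\cP_1e^{-L}$ and apply \eqref{young} to the heat kernel, which is a Schwartz function.

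Part (iii) is H\"ormander's translation argument. Suppose that $q<p$. Add to $f$ its left translate by $(V,0)$ and let $V\to\infty$. This shows that the best constant in \eqref{R} satisfies $C\le2^\alpha C$, which is impossible because $\cP_1\ne0$.

For (iv) we may assume $p=q'=1$, by (ii). Apply \eqref{R1} to $u_\epsilon(V)h_1(Z)$ and $u_\epsilon(V)h_2(Z)$, where $u_\epsilon$ is an approximate identity on $\fv$, and let $\epsilon\to0$.
\end{proof}

\section{Restriction estimates for two-step groups}

We first dispose of the variables in the kernel of $J_\omega$.

\begin{lemma}\label{radical}
Let $p\le4/3$, or let $m=0$ and $p\le 2$. With $\lambda=(1-|\xi|^2)\omega/E_k(\omega)$ we have, uniformly in $k$ and $\omega$,
\[
\Big(\int_{|\xi|<1}\|f^{\lambda,\xi}\|_{L^p(\RR^{2n})}^2\,d\xi\Big)^{1/2}\le C\|f\|_{p,1}.
\]
\end{lemma}

\begin{proof}
For $m=0$ this is obvious, so let $m\ge1$. Put $H(y,x)=\int|f(y,x,Z)|\,dZ$. For all real $t$,
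\[
\Big|\int_{\RR^m}e^{-(1+it)|\xi|^2-ix\cdot\xi}d\xi\Big|=\pi^{\frac m2}(1+t^2)^{-\frac m4}e^{-\frac{|x|^2}{4(1+t^2)}}\le C(1+|x|)^{-\frac m2}.
\]
Expand $|f^{\lambda,\xi}(y)|^2$ as an integral over $(x,Z,x',Z')$, and use this bound with $t=\omega\cdot(Z'-Z)/E_k(\omega)$. We get
\[
\int_{\RR^m}|f^{\lambda,\xi}(y)|^2e^{-|\xi|^2}d\xi\le C\iint\frac{H(y,x)H(y,x')}{(1+|x-x'|)^{m/2}}\,dx\,dx'\le C\|H(y,\cdot)\|_p^2 .
\]
The last step is the Hardy--Littlewood--Sobolev inequality if $p=4/3$, and Young's inequality if $p<4/3$. Take square roots and then the $L^p$ norm in $y$. Since $p\le2$, Minkowski's inequality gives the assertion.
\end{proof}

The next statement reduces \eqref{R} to an estimate in the plane. The use of the Cauchy--Schwarz and Minkowski inequalities follows \cite{CC1}.

\begin{proposition}\label{cond}
Let $p\le2\le q$, and if $m\ge1$ let $p\le4/3$ and $q\ge4$. Suppose that, for some $0<\nu<d/n$,
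\begin{equation}\label{plane}
\|\Lambda_l^1\|_{L^p(\RR^2)\to L^q(\RR^2)}\le C(2l+1)^{\alpha-1+\nu},\qquad l\in\NN .
\end{equation}
Then
\begin{equation}\label{condest}
\|\cP_1f\|_{q,\infty}\le C\|f\|_{p,1}\int_S\big(b_1(\omega)\cdots b_n(\omega)\big)^{-\nu}d\sigma(\omega).
\end{equation}
\end{proposition}

\begin{proof}
By dilation, $\|\Lambda_l^b\|_{p\to q}=b^\alpha\|\Lambda_l^1\|_{p\to q}$. Since $p\le q$, Minkowski's inequality shows that the norm of a tensor product is at most the product of the norms. Hence, for $\lambda=\rho\omega$ with $\rho\le1/E_k(\omega)$,
\[
\|\Pi_k^\lambda\|_{p\to q}\le C\,(b_1\cdots b_n)^{-\nu}E_k^{-n\alpha}\prod_{j=1}^nb_j^{\alpha+\nu}(2k_j+1)^{\alpha+\nu-1}=:M_k(\omega).
\]
We apply H\"older's inequality in $y$, the Cauchy--Schwarz inequality in $\xi$, and Lemma \ref{radical} with the exponents $p$ and $q'$. This gives
\[
\int_{|\xi|<1}|\langle\Pi_k^\lambda f^{\lambda,\xi},g^{\lambda,\xi}\rangle|\,d\xi\le CM_k(\omega)\|f\|_{p,1}\|g\|_{q',1}.
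\]
Lemma \ref{series}, with $a=\alpha+\nu$ and $\gamma=d-n\nu$, yields $\sum_kE_k^{-d}M_k\le C(b_1\cdots b_n)^{-\nu}$. Insert these bounds in \eqref{P}.
\end{proof}

Define
\begin{equation}\label{eta}
\eta=\max\Big\{0,\ \frac2q-\frac12,\ \frac32-\frac2p,\ 1-\frac32\alpha\Big\}.
\end{equation}
The conditions on $p$ and $q$ in \eqref{univ} say exactly that $\eta=0$. By \cite[Theorem 1.2]{JLR}, in complex dimension one, \eqref{plane} holds with $\nu=\eta$ for $p\le2\le q$, except on two segments contained in the lines $q=4$ and $p=4/3$. Interpolating between points close to these segments, we see that
\begin{equation}\label{JLR}
\text{\eqref{plane} holds whenever $p\le2\le q$ and $\nu>\eta$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}\textup{(a)}]
Here $\eta=0$, so \eqref{condest} holds for all small $\nu>0$. Now $(b_1\cdots b_n)^2$ is the coefficient of $t^m$ in $\det(t-J_\omega)$, so it is a nonzero homogeneous polynomial in $\omega$. A sufficiently small negative power of such a polynomial is integrable on $S$. Thus the integral in \eqref{condest} is finite for small $\nu$.
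\end{proof}

\begin{remark}
On a M\'etivier group the $b_j$ are bounded below. Hence \eqref{R} holds for $r=1$, $s=\infty$ and $p\le2\le q$ as soon as $\eta<d/n$. Proposition \ref{aniso} shows that for $d=1$ the order $1/n$ is correct.
\end{remark}

\section{Restriction estimates for groups of $H$-type}

Let $G$ be of $H$-type with $d\ge2$. Then $m=0$ and $b_j=1$ for all $j$. Also $d<2n$, since for $V\ne0$ the map $\lambda\mapsto J_\lambda V$ embeds $\RR^d$ in $V^\perp$. In this section and in Section 6 we take $k\in\NN$ and write
\[
\varphi_k=\varphi_k^{(n)},\qquad N=2k+n .
\]
Collecting in \eqref{P} the multi-indices of equal length, by means of \eqref{gen}, we find
\begin{equation}\label{KH}
K_1(V,Z)=(2\pi)^{-n-d}\sum_{k=0}^\infty N^{-n-d}\varphi_k(V/\sqrt N)\,\widehat\sigma(Z/N).
\end{equation}
Let $A_kf=f*(\varphi_k\otimes\widehat\sigma)$, and let $\|A_k\|$ be the best constant in $\|A_kf\|_{q,s}\le C\|f\|_{p,r}$. The $k$th term of \eqref{KH} is conjugate to $A_k$ by a dilation of $G$. Its norm is therefore a constant multiple of
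\begin{equation}\label{term}
N^{-n\alpha-d\beta}\|A_k\| .
\end{equation}

We need to control the $\lambda$-twisted convolution with $\varphi_k$ also for $|\lambda|\ne1$, when it is no longer a multiple of a projection.

\begin{lemma}\label{lag}
\textup{(i)} If $\frac12\le|\lambda|\le1$, then $\|g\times_\lambda\varphi_k\|_2\le(4\pi)^n\|g\|_2$.

\textup{(ii)} If $1\le t\le2$, then $\|\varphi_k\|_t\le CN^{\frac nt-\frac12}$.
\end{lemma}

\begin{proof}
Let $\rho=|\lambda|$. The operators $Q_jg=(\rho/2\pi)^n\,g\times_\lambda\varphi_j(\sqrt\rho\,\cdot)$ are mutually orthogonal projections. If $\Re\zeta>0$, then \eqref{gen} gives
\[
g\times_\lambda e^{-\zeta|\cdot|^2/4}=\Big(\frac{4\pi}{\zeta+\rho}\Big)^n\sum_j\Big(\frac{\zeta-\rho}{\zeta+\rho}\Big)^jQ_jg .
\]
Take $\zeta=\frac{1+w}{1-w}$ with $|w|<1$, and use \eqref{gen} again. We obtain
\[
\Big\|\sum_kw^k\,g\times_\lambda\varphi_k\Big\|_2\le\frac{(4\pi)^n\|g\|_2}{|1+\rho+w(1-\rho)|^n}\le\frac{(4\pi)^n}{(2\rho)^n}\|g\|_2 .
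\]
Now (i) follows from Cauchy's inequalities.

We know (ii) for $t=2$. The three-term recurrence for Laguerre polynomials gives $\|(1+|V|^2/N)^n\varphi_k\|_2\le CN^{(n-1)/2}$. The Cauchy--Schwarz inequality then proves the case $t=1$, and H\"older's inequality proves the rest.
\end{proof}

Fix a nonnegative $\chi\in C_c^\infty(\frac12,2)$ with $\chi(1)=1$. Consider the entire family of distributions
\[
\Omega_z(\lambda)=\chi(|\lambda|)\,\frac{(1-|\lambda|^2)_+^{-z}}{\Gamma(1-z)},
\]
and let $\kappa_z$ be the inverse Fourier transform of $\Omega_z$. As in Stein's proof of the restriction theorem \cite[Ch.~IX]{St}, we have $\Omega_1=\sigma/2$ and
\[
\|\kappa_z\|_\infty\le Ce^{C|\Im z|},\qquad 0\le\Re z\le\tfrac{d+1}2 .
\]
Interpolating between the two sides of this strip, one finds that the convolution with $\kappa_\gamma$ maps $L^t$ to $L^{t'}$ if $1\le t\le2$ and $\gamma=(d+1)(\frac1t-\frac12)$. For $t>p_*(d)$ we have $\gamma<1$, so $\Omega_\gamma$ is a nonnegative integrable function. Thus
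\begin{equation}\label{weighted}
\int\Omega_{\gamma}|\widehat h|^2\,d\lambda\le C\|h\|_t^2,\qquad \gamma=(d+1)\Big(\frac1t-\frac12\Big),\quad p_*(d)<t\le2 .
\end{equation}

\begin{proposition}\label{Ak}
Let $(r,s)$ be admissible with $\beta=\frac2{d+1}$, and set
\[
\tau=\frac{2(d+1)}{d-1}\max\Big\{\frac1{r'},\frac1s\Big\}-1\in\Big[0,\frac1d\Big).
\]
Suppose that $\tau<\theta<\frac1d$, $|\frac2p-1|\le\theta$, $|1-\frac2q|\le\theta$ and $0\le2\alpha\le\theta$. Then
\[
\|A_k\|\le CN^{n(\theta-\alpha)-\frac\theta2}.
\]
\end{proposition}

\begin{proof}
Let $A^zf=f*(\varphi_k\otimes\kappa_z)$, so that $A^1$ is a constant multiple of $A_k$. Define $p_1,q_1\in[1,\infty]$ by
\[
\frac1p=\frac{1-\theta}2+\frac\theta{p_1},\qquad \frac1q=\frac{1-\theta}2+\frac\theta{q_1}.
\]
Then $\frac1{p_1}-\frac1{q_1}=\frac\alpha\theta\in[0,\frac12]$. By \eqref{young} and Lemma \ref{lag}(ii),
\begin{equation}\label{line1}
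\|A^zf\|_{q_1,\infty}\le Ce^{C|\Im z|}N^{n(1-\frac\alpha\theta)-\frac12}\|f\|_{p_1,1},\qquad\Re z=\tfrac{d+1}2 .
\end{equation}

Next define $r_0,s_0$ by $\frac1{r'}=\frac{1-\theta}{r_0'}$ and $\frac1s=\frac{1-\theta}{s_0}$. The numbers $\frac1{r'}$ and $\frac1s$ are, in some order, $(1\pm\tau)\frac{d-1}{2(d+1)}$. Since $\tau<\theta<\frac1d$, both $\frac1{r_0'}$ and $\frac1{s_0}$ lie strictly between $\frac{d-1}{2(d+1)}$ and $\frac12$. In other words, $r_0$ and $s_0'$ belong to $(p_*(d),2)$.

Let $\gamma_1,\gamma_2\in(0,1)$ correspond to $r_0,s_0'$ in \eqref{weighted}, and put $z_0=(\gamma_1+\gamma_2)/2$. Then
\[
(1-\theta)z_0+\theta\,\frac{d+1}2=\frac{d+1}2\,\beta=1 .
\]
For $\Re z=z_0$ we have $|\Omega_z|\le Ce^{C|\Im z|}(\Omega_{\gamma_1}\Omega_{\gamma_2})^{1/2}$. We use Lemma \ref{lag}(i), the Cauchy--Schwarz inequality in $\lambda$, and then \eqref{weighted} for each fixed $V$. The result is
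\begin{equation}\label{line0}
|\langle A^zf,g\rangle|\le C\int|\Omega_z(\lambda)|\,\|f^\lambda\|_2\|g^\lambda\|_2\,d\lambda\le Ce^{C|\Im z|}\|f\|_{2,r_0}\|g\|_{2,s_0'} .
\end{equation}
Stein's interpolation theorem, in its version for mixed norms (see \cite{BP}), applied to \eqref{line1} and \eqref{line0}, gives the assertion at $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(a)}]
By Lemma \ref{basic}(ii) we are free to increase $\frac1{r'}$ and $\frac1s$. If both are at most $\frac{d-1}{2(d+1)}$, we raise both to this value. Otherwise we raise the smaller one until $\beta=\frac2{d+1}$. In either case the new pair is admissible, $\beta=\frac2{d+1}$, and still $\delta\le\frac1{6n}$.

Put $x=\frac2p-1$, $y=1-\frac2q$ and $\epsilon_0=\frac1{3n}$. Our hypotheses become
\[
x,y\ge-\epsilon_0,\qquad x+y=2\alpha\ge0,\qquad \tau-(x+y)\le\epsilon_0 .
\]
Let $\theta=\max\{\tau,\epsilon_0\}+\epsilon$, with $\epsilon>0$ small. Since $d<2n$, we have $\tau<\theta<\frac1d$.

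Lemma \ref{basic}(ii) also allows us to decrease $x$ and $y$. We first replace them by $\min\{x,\theta\}$ and $\min\{y,\theta\}$. If their sum then exceeds $\theta$, both are positive, and we decrease them, keeping them positive, until the sum equals $\theta$. For the new exponents,
\[
|x|,|y|\le\theta,\qquad 0\le2\alpha\le\theta,\qquad \theta-2\alpha\le\epsilon_0+\epsilon .
\]
By Proposition \ref{Ak}, the quantity \eqref{term} is at most
\[
CN^{n(\theta-2\alpha)-\frac\theta2-\frac{2d}{d+1}}\le CN^{\frac13+n\epsilon-\frac{\epsilon_0}2-\frac43}.
\]
This is summable in $k$ when $n\epsilon<\epsilon_0/2$.
\end{proof}

\section{Necessary conditions on M\'etivier groups}

Theorem \ref{A}(b) follows from the two propositions of this section, by taking $\ell$ large in the first and $n$ large in the second. We use the fact that any linear family of skew-symmetric matrices $J_\lambda$, invertible for $\lambda\in\RR^d\setminus\{0\}$, defines a M\'etivier group with centre $\RR^d$.

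\begin{proposition}\label{flat}
For all integers $d,\ell\ge1$ there is a M\'etivier group with centre of dimension $d$ on which \eqref{R} implies
\[
\frac1{r'}+\frac1s\le\frac{d-1}{2\ell+d-1}.
\]
\end{proposition}

\begin{proof}
On a M\'etivier group,
\[
K_1(0,Z)=(2\pi)^{-n-d}\sum_k\int_S\frac{b_1(\omega)\cdots b_n(\omega)}{E_k(\omega)^{n+d}}\,e^{i\omega\cdot Z/E_k(\omega)}d\sigma(\omega).
\]
Every term is the Fourier transform of a positive measure. Hence \eqref{R} and Lemma \ref{basic}(iv) imply, for each $k$,
\begin{equation}\label{surface}
\int_S\big|\widehat h\big(\omega/E_k(\omega)\big)\big|^2d\sigma(\omega)\le C_k\|h\|_r\|h\|_{s'} .
\end{equation}
If $d=1$, we take for $\widehat h$ a bump of shrinking width at $1/E_k$, and find $\frac1{r'}+\frac1s=0$.

Let $d\ge2$ and write $\lambda=(\lambda',\lambda_d)$. Let $J^0_\lambda$ be a family of $H$-type on $\RR^{2n_0}$. Given $a>c>0$ and $a'>c'>0$, put
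\[
A\lambda=(\sqrt{a'}\lambda',\sqrt a\lambda_d),\qquad B\lambda=(\sqrt{c'}\lambda',\sqrt c\lambda_d),
\]
and consider the block
\[
J_\lambda=J^0_{A\lambda}\otimes I+I\otimes J^0_{B\lambda}.
\]
It is skew-symmetric, with eigenvalues $\pm i|A\lambda|\pm i|B\lambda|$. So it is invertible for $\lambda\ne0$, and its numbers $b_j$ are $|A\lambda|+|B\lambda|$ and $|A\lambda|-|B\lambda|$, each repeated $n_0^2$ times. Choose $k_j=0$ for the former and $k_j=1$ for the latter. Extending $E_k$ homogeneously with degree one, we have
\[
E_k(\lambda',1)=2n_0^2\,\Phi(|\lambda'|^2),\qquad \Phi(t)=2\sqrt{a+a't}-\sqrt{c+c't}.
\]

Write $D\Phi=(\Phi'(0),\dots,\Phi^{(\ell)}(0))$. Let $\mathcal C\subset\RR^\ell$ be the set of nonempty finite sums of such vectors, as $a,a',c,c'$ vary. It is a convex cone. Its closure contains $-D\sqrt{1+c't}$, as one sees by taking $c=1$ and $a\to\infty$. It also contains $D\sqrt{1+c't}$, by letting $(a,a')\to(1,c')$. The $i$th entry of this vector is a fixed nonzero multiple of $(c')^i$, so these vectors span $\RR^\ell$. Thus $\mathcal C$ is dense and convex, and therefore $\mathcal C=\RR^\ell$. In particular $0\in\mathcal C$.

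Consequently some direct sum of blocks defines a M\'etivier group on which, for a suitable $k$,
\[
E_k(\lambda',1)=E_k(0,1)+O(|\lambda'|^{2\ell}).
\]
For $\omega$ within distance $\epsilon$ of $(0,1)$, the points $\omega/E_k(\omega)$ then lie in a box with $d-1$ sides $C\epsilon$ and one side $C\epsilon^{2\ell}$. Let $\widehat h$ be a bump adapted to this box, as in Knapp's example. Then \eqref{surface} gives $\epsilon^{d-1}\le C\epsilon^{(2\ell+d-1)(1/r'+1/s)}$, and we let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{aniso}
Let $d=1$ and $J_1=b_1\JJ\oplus\dots\oplus b_n\JJ$, where $b_1,\dots,b_n>0$ are algebraically independent over $\mathbb Q$. If \eqref{R} holds, then $\eta\le4/n$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(ii) we may assume $r=1$ and $s=\infty$. Formula \eqref{P} reads
\begin{equation}\label{P1}
\langle\cP_1f,g\rangle=\frac1{2\pi}\sum_\pm\sum_kE_k^{-1}\langle\Pi_k^{\pm1/E_k}f^{\pm1/E_k},g^{\pm1/E_k}\rangle .
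\end{equation}
Let $M$ be large. By the pigeonhole principle there is a set $\cK\subset\NN^n\cap[M,2M]^n$, with at least $cM^{n-1}$ elements, on which $k_1+\dots+k_n$ is constant.

\emph{Step 1.} Let $X,Y\subset\fv$ be bounded, and let $|f_k|\le\one_X$ and $|g_k|\le\one_Y$ for $k\in\cK$. We claim that
\begin{equation}\label{sidon}
\sum_{k\in\cK}E_k^{-1}\big|\langle\Pi_k^{1/E_k}f_k,g_k\rangle\big|\le C|X|^{1/p}|Y|^{1/q'},
\end{equation}
with $C$ independent of $M$.

Regarded as linear forms in $b$, the $E_k$ with $k\in\cK$ are pairwise non-proportional. Reciprocals of pairwise non-proportional linear forms are linearly independent, because their poles are different. By algebraic independence, any rational relation among the numbers $1/E_k$ is an identity in $b$. Consider then a sum $\sum_{k\in\cK}\epsilon_k/E_k$ with $\epsilon_k\in\{0,\pm1\}$. It vanishes only if all $\epsilon_k$ vanish. It equals $\pm1/E_{k'}$, with $k'\in\NN^n$, only if $k'\in\cK$ and the sum consists of that single term.

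It follows that the nonnegative Riesz product
\[
\mathcal R(V,t)=\one_X(V)\prod_{k\in\cK}\Big(1+\Re\big(f_k(V)e^{it/E_k}\big)\Big)
\]
has constant term $\one_X$. Its coefficients at the frequencies $1/E_k$ and $-1/E_k$ are $f_k/2$ and $\overline{f_k}/2$ if $k\in\cK$, and are zero for all other $k$.

Let $u\ge0$ be a Schwartz function with integral one, and set $F_T(V,t)=T^{-1}u(t/T)\mathcal R(V,t)$. As $T\to\infty$, $F_T^\lambda$ tends uniformly in $V$ to the coefficient of $e^{i\lambda t}$ in $\mathcal R$, and it is bounded independently of $T$ and $\lambda$. Taking $\lambda=0$ gives $\|F_T\|_{p,1}\to|X|^{1/p}$. Define $G_T$ in the same way from $Y$ and the $g_k$. The kernels of $\Pi_k^{\lambda}$ and $\Pi_k^{-\lambda}$ are complex conjugates. Hence dominated convergence in \eqref{P1}, justified by Lemma \ref{series}, gives
\[
\langle\cP_1F_T,G_T\rangle\longrightarrow\frac1{4\pi}\Re\sum_{k\in\cK}E_k^{-1}\langle\Pi_k^{1/E_k}f_k,g_k\rangle .
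\]
Multiplying the $f_k$ by suitable unimodular constants and applying \eqref{R1}, we get \eqref{sidon}.

\emph{Step 2.} Fix a small $\epsilon>0$ and put $R=\epsilon\sqrt M$. We use two configurations in $\RR^2$:
\begin{align*}
&\text{(I)}&&X_0=\{|x|\le\epsilon\},&&Y_0=\{R\le|y|\le2R\},&&\psi(x)=0,&&\phi(y)=|y|;\\
&\text{(II)}&&X_0=[0,R]\times[0,\epsilon\sqrt R],&&Y_0=X_0+(2R,0),&&\psi(x)=x_1,&&\phi(y)=y_1 .
\end{align*}
In both cases $|y-x|=\phi(y)-\psi(x)+O(\epsilon)\approx R$ on $X_0\times Y_0$.

Let $k\in\cK$ and $1\le j\le n$. Put $l=k_j$, $b=b_j/E_k\approx M^{-1}$ and $\rho=\sqrt{2lb}\approx1$. Fej\'er's formula \cite[Theorem 8.22.1]{Sz} states that, uniformly for $t$ in compact subsets of $(0,\infty)$,
\[
e^{-t/2}L^0_l(t)=\pi^{-1/2}(lt)^{-1/4}\cos\big(2\sqrt{lt}-\tfrac\pi4\big)+O(l^{-3/4}).
\]
We use it in \eqref{Lam} with $t=b|y-x|^2/2\approx\epsilon^2$, and note that $b\langle\JJ x,y\rangle=O(\epsilon^2)$. For large $M$ we find that $\langle\Lambda_l^b(e^{i\rho\psi}\one_{X_0}),e^{i\rho\phi}\one_{Y_0}\rangle$ equals
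\[
\frac{c\,b}{\sqrt\rho}\int_{Y_0}\int_{X_0}\big(\phi(y)-\psi(x)\big)^{-\frac12}\Big(e^{-\frac{i\pi}4}+e^{\frac{i\pi}4}e^{-2i\rho(\phi(y)-\psi(x))}+O(\epsilon)\Big)dx\,dy,
\]
with an absolute constant $c>0$. An integration by parts, in $|y|$ or in $y_1$, shows that the oscillating term is smaller than the first by a factor $O(1/R)$. So, if $\epsilon$ is small and $M$ is large, the whole expression has modulus at least $c'M^{-1}R^{-1/2}|X_0||Y_0|$.

Now apply \eqref{sidon} with $X=X_0^n$ and $Y=Y_0^n$, taking for $f_k$ and $g_k$ the tensor products over $j$ of these functions. Since $E_k\approx M$ and $\#\cK\ge cM^{n-1}$, we obtain
\[
\big(R^{-1/2}|X_0|^{1/p'}|Y_0|^{1/q}\big)^n\le CM^2\le C_\epsilon R^4 .
\]
Let $M\to\infty$. Case (I) gives $n(\frac2q-\frac12)\le4$, and case (II) gives $n(1-\frac32\alpha)\le4$. The remaining inequality $n(\frac32-\frac2p)\le4$ follows from the first by Lemma \ref{basic}(i).
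\end{proof}

\section{Necessary conditions on groups of $H$-type}

We finally prove Theorem \ref{B}(b). Assume that \eqref{R} holds on a group of $H$-type with $d\ge2$. By Lemma \ref{basic}(iii), $p\le q$. We first pass from $\cP_1$ to an operator with a Gaussian kernel, losing a power which does not depend on $n$.

\begin{lemma}\label{gauss}
The pair $(r,s)$ is admissible. Moreover, for $M\ge2$ the operator $B_Mf=f*(e^{-|\cdot|^2/(4M)}\otimes\widehat\sigma)$ satisfies
\begin{equation}\label{BM}
\|B_Mf\|_{q,s}\le CM^{n\alpha+2d}\|f\|_{p,r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$, and put $\Psi(\lambda)=\psi(N(|\lambda|-1))$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|\widehat\Psi\|_1\le CN^{d/2}\big\|(1-N^{-2}\nabla^2)^d\Psi\big\|_2\le CN^{(d-1)/2}.
\]
The central Fourier multiplier $\Psi(N\lambda)$ preserves the $k$th term of \eqref{KH} and annihilates all the others. Taking $k=0$ and using Lemma \ref{basic}(iv), we see that the convolution with $\widehat\sigma$ maps $L^r$ to $L^s$. So $(r,s)$ is admissible.

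For general $k$, \eqref{term} gives
\[
\|A_k\|\le CN^{n\alpha+d\beta+\frac{d-1}2}\le CN^{n\alpha+2d-1}.
\]
By \eqref{gen}, $B_M=(1-w)^n\sum_kw^kA_k$ with $w=-\frac{M-1}{M+1}$. Summing the norms, we obtain \eqref{BM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(b)}]
By Lemma \ref{basic}(i), it remains to show that
\begin{equation}\label{goal}
\frac1q-\frac12\le\frac{2d}n\qquad\text{and}\qquad\frac{d+1}{d-1}\,\frac1s-\frac12-\alpha\le\frac{2d}n .
\end{equation}
For the first inequality we may assume $p=r=1$. If $f$ runs through an approximate identity, \eqref{BM} gives $M^{n/q}\le CM^{n(1-1/q)+2d}$, which suffices.

For the second inequality we may assume $r=1$. Let $X\subset\fv$ be bounded, and let $\zeta:X\to\RR^d$ take finitely many values. Apply \eqref{BM} to $\one_X(W)u(Z-\zeta(W))$, where $u$ runs through an approximate identity. For $g\in L^1(G)$ we get
\begin{multline}\label{test}
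\Big|\int_{\fv}\int_X\int_Se^{-\frac{|V-W|^2}{4M}}e^{-i\omega\cdot(\zeta(W)+\frac12[W,V])}\,\overline{g^\omega(V)}\,d\sigma(\omega)\,dW\,dV\Big|\\
\le CM^{n\alpha+2d}|X|^{1/p}\|g\|_{q',s'} .
\end{multline}
We shall make the phase in this integral small modulo $2\pi$. To do so we use expansions in base $M$ with the digits in opposite orders, as in the approximate Fourier transform of \cite{Co}.

Let $M$ be a large integer, fix a small $\epsilon>0$, and put $\ell=\lfloor\frac{2n}{d-1}\rfloor$. Identify $\fv$ with $\RR^{2n}$, and label $\ell(d-1)$ of the coordinates by pairs $(a,i)$, where $1\le a\le d-1$ and $1\le i\le\ell$. Let $l$ range over $\ZZ^{2n}\cap[0,\epsilon M]^{2n}$. Let $j$ range over those points of the same set whose unlabelled coordinates vanish. With $e_d=(0,\dots,0,1)$, define the balls
\[
X_j=\Big\{W:\Big|J_{e_d}W-\frac j{\sqrt M}\Big|\le\frac\epsilon{\sqrt M}\Big\},\qquad
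Y_l=\Big\{V:\Big|V-\frac{4\pi l}{\sqrt M}\Big|\le\frac\epsilon{\sqrt M}\Big\}.
\]
Put $X=\bigcup X_j$ and $Y=\bigcup Y_l$. These are disjoint unions, contained in the ball of radius $C\epsilon\sqrt M$ about the origin, and
\begin{equation}\label{sizes}
|X|\ge c_\epsilon M^{\ell(d-1)-n}\ge c_\epsilon M^{n-d},\qquad |Y|\ge c_\epsilon M^n .
\end{equation}
For $W\in X_j$ and $V\in Y_l$ we have
\begin{equation}\label{ph1}
\tfrac12e_d\cdot[W,V]=\tfrac12\langle J_{e_d}W,V\rangle=\frac{2\pi}M\,j\cdot l+O(\epsilon).
\end{equation}

Define $\zeta^j\in\RR^d$ and $\omega^l\in S$ by
\[
\zeta^j_a=-2\pi\sum_{i=1}^\ell j_{a,i}M^i,\qquad \omega^l_a=\sum_{i=1}^\ell l_{a,i}M^{-i-1}\qquad(1\le a\le d-1),
\]
together with $\zeta^j_d=0$ and $\omega^l_d>0$. Then $|\zeta^j|\le C\epsilon M^{\ell+1}$ and $|\omega^l-e_d|\le C/M$. Moreover
\[
\omega^l\cdot\zeta^j=-2\pi\sum_a\sum_{i,i'}j_{a,i}\,l_{a,i'}M^{i-i'-1}.
\]
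The terms of this sum with $i>i'$ are integers, and those with $i<i'$ are at most $\epsilon^2$. Therefore
\begin{equation}\label{ph2}
\omega^l\cdot\zeta^j\equiv-\frac{2\pi}M\,j\cdot l+O(\epsilon)\pmod{2\pi}.
\end{equation}
Let $\rho=M^{-\ell-1}$. If $|\omega-\omega^l|\le C\rho$, then $(\omega-\omega^l)\cdot\zeta^j$ and $(\omega-e_d)\cdot[W,V]$ are both $O(\epsilon)$. Adding \eqref{ph1} and \eqref{ph2}, we conclude that for such $\omega$
\[
\omega\cdot\big(\zeta^j+\tfrac12[W,V]\big)\equiv O(\epsilon)\pmod{2\pi},\qquad W\in X_j,\ V\in Y_l .
\]

Let $\widehat h_l$ be a nonnegative bump of height one, adapted to the box with sides $\rho\times\dots\times\rho\times\rho^2$ which is centred at $\omega^l$ and tangent to $S$. Then
\[
\int_S\widehat h_l\,d\sigma\approx\rho^{d-1},\qquad \|h_l\|_{s'}\approx\rho^{(d+1)/s}.
\]
In \eqref{test} take $\zeta=\zeta^j$ on $X_j$ and $g(V,Z)=\sum_l\one_{Y_l}(V)h_l(Z)$. If $\epsilon$ is small, the real part of the integral is at least $c|X||Y|\rho^{d-1}$. Hence
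\[
|X|^{1/p'}|Y|^{1/q}\rho^{(d-1)t}\le CM^{n\alpha+2d},\qquad\text{where } t=1-\frac{d+1}{d-1}\,\frac1s .
\]
Admissibility gives $0<t\le1$, so that $\rho^{(d-1)t}\ge M^{-2nt-d}$. Using \eqref{sizes} and letting $M\to\infty$, we arrive at
\[
n(1-\alpha)-2nt-2d\le n\alpha+2d .
\]
This is the second inequality in \eqref{goal}.
\end{proof}

\end{document}
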